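\documentclass{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm d}
\newcommand{\bz}{\mathbf z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Third signature varieties of piecewise linear paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The third signature of a path is a tensor of triple iterated integrals. We prove that the third signatures of piecewise linear paths with $m$ segments in $d$-space form a variety of the expected dimension, for all $d$ and $m$. This settles the dimension conjecture of Am\'endola, Friz and Sturmfels for piecewise linear paths in order three. In particular, the universal signature variety is first filled by $\lceil (d+1)(2d+1)/6\rceil$ segments. We also show that a generic path with at most $(d+1)(2d+1)/6-1$ segments is determined by its third signature. This was previously known for at most $d$ segments. The proofs adapt the differential Horace method to polygons and need no computer calculation.
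\end{abstract}
\textbf{Keywords:} path signatures, signature varieties, identifiability, free nilpotent groups, Horace method
\\\\
\textbf{MSC codes:} 60L10, 14N07, 14Q15

\section{Introduction}

A \emph{polygon} with $m$ segments is a piecewise linear path $X:[0,m]\to\R^d$ with vertices $p_i=X(i)$ and steps $v_i=p_i-p_{i-1}$. Throughout, $d\geq2$. The \emph{$k$-th signature} of $X$, which goes back to Chen \cite{Chen}, is the tensor $\sigma^{(k)}(X)$ with entries
\[
\sigma_{a_1\dots a_k}=\int_{0\le t_1\le\dots\le t_k\le m}\dot X_{a_1}(t_1)\cdots\dot X_{a_k}(t_k)\,\dd t_1\cdots\dd t_k .
\]
These entries are forms of degree $k$ in the $dm$ coordinates of the steps. They define a rational map $\mathbb P^{dm-1}\dashrightarrow\mathbb P^{d^k-1}$ of complex projective spaces. The closure of its image is the \emph{piecewise linear signature variety} $\mc L_{d,k,m}$ of Am\'endola, Friz and Sturmfels \cite{AFS}. It is called \emph{algebraically identifiable} if this parametrization is generically finite, and \emph{rationally identifiable} if it is birational.

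\subsection*{A parameter count}

Every $\mc L_{d,k,m}$ lies in the \emph{universal variety} $\mc U_{d,k}$, the closure of the set of $k$-th signatures of all smooth paths. This is an irreducible variety of dimension $\lambda_{d,k}-1$, where $\lambda_{d,k}$ is the dimension of the free $k$-step nilpotent Lie algebra on $d$ generators \cite[Theorem 6.1]{AFS}. Hence
\begin{equation}\label{eq:count}
\dim\mc L_{d,k,m}\le\min(dm,\lambda_{d,k})-1 .
\end{equation}
For matrices this bound is in general not attained: if $m\le d$, then $\mc L_{d,2,m}$ has dimension $dm-\binom m2-1$ \cite[Theorem 3.4]{AFS}. The conjecture of \cite[Section 6]{AFS} predicts that for $k\ge3$ equality always holds in \eqref{eq:count}, and that $\mc L_{d,k,m}$ is rationally identifiable whenever $dm<\lambda_{d,k}$. The same is conjectured there for polynomial paths.

We treat polygons in order $k=3$. This is the lowest order covered by the conjecture, and the one used by the recovery algorithms of \cite{PSS,Schmitz}. We abbreviate
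\[
\lambda_d:=\lambda_{d,3}=d+\binom d2+\frac{d^3-d}{3}=\frac{d(d+1)(2d+1)}6,
\qquad\text{so that}\quad \lambda_d-\lambda_{d-1}=d^2 .
\]

\subsection*{Main results}

Our first result is that the parameter count is correct without exception.

\begin{theorem*}[\ref{thm:dim}]
For all $d\ge2$ and $m\ge1$ we have $\dim\mc L_{d,3,m}=\min(dm,\lambda_d)-1$.
\end{theorem*}

Thus $\mc L_{d,3,m}$ is algebraically identifiable exactly when $dm\le\lambda_d$. The theorem also tells us how many segments are needed to realize a signature.

\begin{corollary*}[\ref{cor:fill}]
Let $M=\lceil(d+1)(2d+1)/6\rceil$. Then $\mc L_{d,3,m}=\mc U_{d,3}$ if and only if $m\ge M$. Every piecewise smooth path in $\R^d$ shares its first three signatures with a real polygon with at most $2M$ segments.
\end{corollary*}

Our second result concerns uniqueness.

\begin{theorem*}[\ref{thm:ident}]
If $d(m+1)\le\lambda_d$, then $\mc L_{d,3,m}$ is rationally identifiable. Moreover, a generic real polygon with $m$ segments is determined up to translation, among all real polygons with $m$ segments, by its third signature.
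\end{theorem*}

If $d$ is coprime to $6$, then $d$ divides $\lambda_d$, and the two theorems prove the whole conjecture for the varieties $\mc L_{d,3,m}$. For other $d$ there is one value, $m=\lfloor\lambda_d/d\rfloor$, at which we prove algebraic identifiability but not the conjectured rational identifiability. Table~\ref{tab:values} lists the first values.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccccccc}
$d$&2&3&4&5&6&7&8&9&10\\\hline
$\lambda_d$&5&14&30&55&91&140&204&285&385\\
first filling value $M$&3&5&8&11&16&20&26&32&39\\
largest $m$ in Theorem~\ref{thm:ident}&1&3&6&10&14&19&24&30&37
\end{tabular}
\caption{Filling and identifiability for third signatures of polygons.}
\label{tab:values}
\end{table}

\subsection*{Related work}

The closest earlier result is due to Pfeffer, Seigal and Sturmfels \cite[Section 6]{PSS}. They prove that $\mc L_{d,3,m}$ is rationally identifiable for $m\le d$. In that range the variety is an orbit closure under congruence, and the problem is to compute a stabilizer. Schmitz \cite{Schmitz} gives an efficient recovery algorithm in the same setting. For $m>d$ there is no dense orbit, and to our knowledge the conjectured dimension had been confirmed below the filling threshold only by computation in small cases \cite{AFS}. Related dimension problems are studied for axis-parallel paths in \cite{CGM} and for splines in \cite{ALS}. The linear span of $\mc L_{d,k,m}$ is determined in \cite{LP}.

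Our strategy is to specialize part of a configuration to a hyperplane and to divide the equations of one point between a trace problem and a residual problem. This is the differential Horace method of Alexander and Hirschowitz \cite{AH95,AH00}; see \cite{BO} for an exposition. Their lemmas do not apply directly, because the equations at a vertex of a polygon also depend on its two neighbours. Recovering a decomposition from a tangent space is a familiar idea for secant varieties \cite{CO}, where identifiability can also be deduced from the dimension of the next variety \cite{MM}.

\paragraph{Outline.}
Section~\ref{sec:forms} turns the dimension problem into an interpolation problem for closed two-forms. In Section~\ref{sec:hyperplane} we study its equations for polygons that lie partly in a hyperplane. Section~\ref{sec:main} contains the induction on $d$ and the proofs of the main results. Section~\ref{sec:outlook} collects the cases that remain open.

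\section{Iterated integrals and closed two-forms}\label{sec:forms}

Let $V=\C^d$. A polygon in $V$ is a tuple $p=(p_0,\dots,p_m)$ with steps $v_i=p_i-p_{i-1}$. We parametrize it as $X=\sum_i\phi_ip_i$, where $\phi_i:[0,m]\to\R$ is the piecewise linear function that equals $1$ at $i$ and $0$ at the other integers. We write $a_+=\max(a,0)$.

We often use \emph{semicontinuity}: if a homogeneous linear system depends algebraically on a point of an irreducible variety, then the dimension of its solution space is minimal on a dense open set.

Let $\mc F$ be the space of one-forms on $V$ whose coefficients are polynomials of degree at most two. For polygons with $p_0=0$ we define
\[
J_m:V^m\to\mc F^*,\qquad J_m(p)(\alpha)=\int_p\alpha ,
\]
and we let $Y_m$ be the Zariski closure of the image of $J_m$.

\begin{lemma}\label{lem:reduction}
We have $\dim\mc L_{d,3,m}=\dim Y_m-1$. If the generic fiber of $J_m$ is a single point, then the only polygons starting at $0$ with the same third signature as a generic $p$ are the multiples $\zeta p$ with $\zeta^3=1$. In that case $\mc L_{d,3,m}$ is rationally identifiable.
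\end{lemma}
\begin{proof}
In coordinates $x_1,\dots,x_d$ we have
\[
\sigma_a=\int_p\dd x_a,\qquad \sigma_{ab}=\int_px_a\,\dd x_b,\qquad
\sigma_{abc}=\sigma_{ab}\sigma_c-\int_px_ax_c\,\dd x_b .
\]
So $J_m$ has the same fibers as $(\sigma^{(1)},\sigma^{(2)},\sigma^{(3)})$. By the shuffle relations, the symmetrization of $\sigma^{(3)}$ is $\frac16(\sigma^{(1)})^{\otimes3}$, and $\sigma_a\sigma_{bc}=\sigma_{abc}+\sigma_{bac}+\sigma_{bca}$. If $p_m\neq0$, it follows that $\sigma^{(3)}(p')=\sigma^{(3)}(p)$ holds exactly when $J_m(\zeta^{-1}p')=J_m(p)$ for some cube root of unity $\zeta$. This implies all claims.
\end{proof}

Let $Z(V)$ be the space of closed two-forms on $V$ with affine coefficients. By the Poincar\'e lemma $Z(V)=\dd\mc F$, and
\[
\dim Z(V)=(d+1)\binom d2-\binom d3=\lambda_d-d .
\]

\begin{definition}\label{def:D}
For a polygon $p$, an index $0\le i\le m$ and $w\in V$, we define a linear form $D_i(w)$ on $Z(V)$ by
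\begin{equation}\label{eq:D}
D_i(w)\Omega:=\int_0^m\phi_i\,\Omega_X(\dot X,w)
=\tfrac12\,\Omega_{p_i-v_i/3}(v_i,w)+\tfrac12\,\Omega_{p_i+v_{i+1}/3}(v_{i+1},w),
\end{equation}
where $v_0=v_{m+1}=0$. We call $D_i(w)\Omega=0$ the \emph{equation at $p_i$ in direction $w$}. The solution space of all equations at $p_1,\dots,p_{m-1}$ is denoted by $\Xi(p)\subseteq Z(V)$.
\end{definition}

These equations are compatible with affine automorphisms of $V$. Reversing the polygon only changes their signs.

\begin{proposition}\label{prop:tangent}
A form $\alpha\in\mc F$ annihilates the image of the differential of $J_m$ at $p$ if and only if
\begin{equation}\label{eq:conormal}
\dd\alpha\in\Xi(p)\qquad\text{and}\qquad\alpha_{p_m}(w)=D_m(w)\,\dd\alpha\quad\text{for all }w\in V .
\end{equation}
In particular, this differential has rank $\lambda_d-\dim\Xi(p)$.
\end{proposition}
\begin{proof}
Moving $p_i$ in direction $w$ replaces $X$ by $X+\varepsilon\phi_iw$. After an integration by parts, the derivative of $\int\alpha$ at $\varepsilon=0$ is $[\phi_i\,\alpha_X(w)]_0^m-D_i(w)\,\dd\alpha$. Taking $i=1,\dots,m$ gives \eqref{eq:conormal}. The first condition has codimension $\lambda_d-d-\dim\Xi(p)$ in $\mc F$. The second adds $d$ to this, since adding a constant form to $\alpha$ does not change $\dd\alpha$.
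\end{proof}

For the induction, and for identifiability, we use a limit of $\Xi$ in which the last segment has shrunk to a tangent vector.

\begin{definition}\label{def:marked}
Let $p=(p_0,\dots,p_\ell)$ with $\ell\ge1$ and $v_\ell\ne0$, and let $w_0\in V$. We write $\Xi^+(p,w_0)$ for the space of all $\Omega\in\Xi(p)$ that satisfy the equations at $p_\ell$ and the \emph{marked equation} $\Omega_{p_\ell}(v_\ell,w_0)=0$.
\end{definition}

Since $D_\ell(v_\ell)=0$, this space is cut out of $Z(V)$ by $d\ell$ equations. Therefore
\begin{equation}\label{eq:lower}
\dim\Xi^+(p,w_0)\ge\bigl(\lambda_d-d(\ell+1)\bigr)_+ .
\end{equation}
We will show that equality holds for generic $p$ and $w_0$.

\begin{example}\label{ex:plane}
Let $d=2$, so that $\lambda_2=5$ and $\Omega=f\,\dd x_1\wedge\dd x_2$ with $f$ affine. For generic $p$ and $w_0$, the equations at $p_\ell$ and the marked equation say that $f$ vanishes at $p_\ell-v_\ell/3$ and at $p_\ell$. So $f$ vanishes along the last segment, and $\dim\Xi^+=1$ if $\ell=1$. If $\ell\ge2$, the equations at $p_{\ell-1}$ force a further zero at $p_{\ell-1}-v_{\ell-1}/3$, and hence $f=0$. Thus \eqref{eq:lower} is generically an equality in the plane.
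\end{example}

\section{Polygons near a hyperplane}\label{sec:hyperplane}

Fix a decomposition $V=H\oplus\C e$, and let $z$ be the linear form with kernel $H$ and $z(e)=1$. Forms on $H$ are viewed as forms on $V$ through the projection along $e$. Then
\[
Z(V)=Z(H)\oplus Z(V,H),
\]
where $Z(V,H)$ consists of the forms whose pullback to $H$ is zero. This space has dimension $d^2-1$. By a dimension count, its elements are written uniquely as
\begin{equation}\label{eq:beta}
\Omega=\dd z\wedge(\beta+z\gamma)+z\,\dd\beta,\qquad \beta_x(w)=b(w)+B(x,w),
\end{equation}
where $b,\gamma\in H^*$ and $B$ is a bilinear form on $H$. Note that $\beta_x(w)=\Omega_x(e,w)$ for $x,w\in H$. For $\Omega\in Z(V,H)$, the symbols $\beta,b,B,\gamma$ always refer to \eqref{eq:beta}.

We will join a short polygon leaving $H$ to a long polygon inside $H$. The two pieces are treated in the next two subsections.

\subsection{Excursions}

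Let $1\le r\le d$ and $s=d-r$. Choose a basis $f_2,\dots,f_r,u_1,\dots,u_s$ of $H$ and put $E=\langle e,f_2,\dots,f_r\rangle$. Let $y_1,\dots,y_s$ be the coordinates on $V$ that are dual to $u_1,\dots,u_s$ and vanish on $E$. Forms on $E$ are viewed as forms on $V$ through the projection along $\langle u_1,\dots,u_s\rangle$.

\begin{definition}
The \emph{excursion} with heights $\bz=(z_2,\dots,z_r)\in\C^{r-1}$ is the polygon $q$ in $E$ with vertices
\[
q_0=0,\qquad q_1=e,\qquad q_i=z_ie+f_i\quad(2\le i\le r).
\]
We put $z_0=0$ and $z_1=1$. We call $\bz$ \emph{admissible} if $2z_i+z_{i+1}\ne0$ for $0\le i<r$. We call $\bz$ \emph{regular} if the equations of $q$ at $q_0,\dots,q_{r-1}$ have no nonzero solution in $Z(E,E\cap H)$.
\end{definition}

Both conditions are Zariski open. Let $A$ be the space of one-forms on $E$ with affine coefficients whose pullback to $E\cap H$ is zero. It has dimension $2r$, and its elements are
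\begin{equation}\label{eq:alpha}
\alpha=(c+g+c'z)\,\dd z+z\,\dd g',\qquad c,c'\in\C,\quad g,g'\in(E\cap H)^* .
\end{equation}
We set
\[
A_\bz=\Bigl\{\alpha\in A:\int_q\phi_i\alpha=0\text{ for }0\le i<r\Bigr\},\qquad
t(\bz)=\dim\{L\in E^*:L\,\dd z+2z\,\dd L\in A_\bz\}.
\]
The number $t(\bz)$ is governed by the skew-symmetric part of the tridiagonal matrix $(\int_qz\,\phi_i\,\dd\phi_j)_{i,j}$. The next lemma shows that we can prescribe it by letting the heights alternate in sign.

\begin{lemma}\label{lem:heights}
\begin{enumerate}
\item If $\bz$ is admissible, then $\dim A_\bz=r$, and $A_\bz$ contains a form $\dd z+z\,\dd L$ with $L\in E^*$.
\item If $L\,\dd z+2z\,\dd L\in A_\bz$, then $L(e)=0$.
\item We have $t(\bz)=0$ for generic $\bz$. For each $0\le t\le r-1$ there is an admissible $\bz$ with $t(\bz)=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L_i=L(q_i)$. Then $L_0=0$, and $L_1,\dots,L_r$ are coordinates on $E^*$. In the two displayed formulas below, $0\le i<r$ and the last term is omitted for $i=0$. First,
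\[
6\int_q\phi_i\,z\,\dd L=(2z_i+z_{i+1})(L_{i+1}-L_i)+(z_{i-1}+2z_i)(L_i-L_{i-1}).
\]
For admissible $\bz$ these $r$ linear forms in $L$ are triangular with nonzero diagonal. This proves (1).

Next, $\phi_iLz$ vanishes at both ends of $q$. Integration by parts gives
\[
2\int_q\phi_i(L\,\dd z+2z\,\dd L)=2\int_qz(\phi_i\,\dd L-L\,\dd\phi_i)
=(z_i+z_{i+1})L_{i+1}-(z_{i-1}+z_i)L_{i-1}.
\]
For $i=0$ the right side is $L_1$, which proves (2). The system is again triangular, so $t(\bz)=0$ if all $z_i+z_{i+1}$ are nonzero.

Given $t$, take $z_i=(-1)^{i-1}$ for $1\le i\le t+1$ and $z_i=z_{t+1}$ for $i>t+1$. These heights are admissible. The equations with $1\le i\le t$ vanish identically, and each other equation determines $L_{i+1}$ from earlier coordinates. Hence $t(\bz)=t$.
\end{proof}

From now on let $s\ge1$ and $u:=u_1$. We define $\mc A_\bz\subseteq Z(V,H)$ as the space of forms
\begin{equation}\label{eq:calA}
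\Omega=\sum_{l=1}^s\dd(y_l\alpha_l)+\dd\Bigl(z\sum_{l,l'=1}^sB_{ll'}\,y_l\,\dd y_{l'}\Bigr),
\qquad\alpha_l\in A_\bz,\quad B_{ll'}\in\C,
\end{equation}
that satisfy $3b(u)+B(u,u)=0$. Here $B_{ll'}=B(u_l,u_{l'})$. For $w\in H$ we put
\[
\nu(w)\Omega:=3b(w)+B(u,w)+B(w,u).
\]
This defines a pairing between $H$ and $\mc A_\bz$, whose two kernels are
\[
\mc R_\bz=\{\Omega\in\mc A_\bz:\nu(w)\Omega=0\text{ for all }w\in H\},\qquad
U_\bz=\{w\in H:\nu(w)|_{\mc A_\bz}=0\}.
\]
Finally, $\mc R_\bz^{\mathsf{sk}}\subseteq\mc R_\bz$ is the subspace on which $B$ is skew-symmetric.

\begin{lemma}\label{lem:dims}
Let $\bz$ be admissible and $t=t(\bz)$.
\begin{enumerate}
\item We have $\dim\mc A_\bz=ds-1$ and $\dim\mc R_\bz=d(s-1)+t$.
\item We have $\dim U_\bz=t$ and $u\notin U_\bz$.
\item A form in $\mc R_\bz^{\mathsf{sk}}$ has $b=0$ and is determined by $B$. Moreover, $\dim\mc R_\bz^{\mathsf{sk}}\le st+\binom s2$.
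\end{enumerate}
\end{lemma}
\begin{proof}
Write each $\alpha_l$ as in \eqref{eq:alpha}, with coefficients $c_l,c_l',g_l,g_l'$. Contracting \eqref{eq:calA} with $e$ along $H$, we find for $w\in E\cap H$ that
\[
b(w)=0,\qquad b(u_l)=-c_l,\qquad B(w,u_l)=-g_l(w),\qquad B(u_l,w)=g_l'(w)-g_l(w).
\]
Consequently the condition
\begin{equation}\label{eq:special}
b(u_l)=0\quad\text{and}\quad B(u_l,w)+B(w,u_l)=0\ \text{ for all }w\in E\cap H
\end{equation}
holds if and only if $\alpha_l=L\,\dd z+2z\,\dd L$ for some $L\in E^*$. In this case $L=g_l+c_l'z/3$.

(1) The forms \eqref{eq:calA} make up a space of dimension $rs+s^2=ds$, and the condition $3b(u)+B(u,u)=0$ determines $B_{11}$. Together with $\nu(u)\Omega=0$, it is equivalent to $b(u)=B_{11}=0$. Adding the equations $\nu(w)\Omega=0$ for $w\in E\cap H$, we obtain \eqref{eq:special} for $l=1$. This leaves $t$ parameters for $\alpha_1$. For $l\ge2$, the equation $\nu(u_l)\Omega=0$ determines $B_{1l}$. Hence $\dim\mc R_\bz=t+r(s-1)+s^2-s=d(s-1)+t$.

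(2) By (1) the pairing has rank $d-1-t$, so $\dim U_\bz=t$. By Lemma~\ref{lem:heights}(1) there is $\Omega\in\mc A_\bz$ with $b(u)=-1$ and $B_{11}=3$. It satisfies $\nu(u)\Omega=3$.

(3) If $B$ is skew-symmetric, then $\nu(w)\Omega=3b(w)$, so $b=0$. Thus \eqref{eq:special} holds for all $l$, which gives the dimension bound. By Lemma~\ref{lem:heights}(2) all $c_l'$ vanish, so $B$ determines $\Omega$.
\end{proof}

These spaces appear when an excursion is attached to a polygon in $H$ and the common vertex is lifted off $H$.

\begin{lemma}\label{lem:junction}
Consider the polygon $(q_r,\dots,q_1,\tau e,x_1,\dots,x_j)$, where $\tau\in\C$, $j\ge1$, $x_1=u$ and all $x_i\in H$.
\begin{enumerate}
\item For $w\in H$ and $\Omega\in Z(V,H)$, the linear form \eqref{eq:D} at $x_1$ in direction $w$ takes the value $-\frac\tau6\bigl(\nu(w)\Omega+\tau\gamma(w)\bigr)$.
\item Let $\tau=0$ and let $\bz$ be regular. Then the solution space in $Z(V,H)$ of the equations at $q_{r-1},\dots,q_1,0$ is $\mc A_\bz$.
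\end{enumerate}
\end{lemma}
\begin{proof}
(1) A segment inside $H$ contributes nothing. By \eqref{eq:beta}, the segment from $\tau e$ to $u$ contributes
\[
\tfrac12\,\Omega_{(2u+\tau e)/3}(u-\tau e,w)
=-\tfrac\tau2\bigl(b(w)+\tfrac23B(u,w)+\tfrac\tau3\gamma(w)\bigr)+\tfrac\tau6\bigl(B(u,w)-B(w,u)\bigr).
\]

(2) Let $C_i(w)$ be the linear forms \eqref{eq:D} of the excursion $q$. The equation at the vertex $0$ reads $C_0(w)\Omega=\frac12\Omega_{u/3}(u,w)$. The right side vanishes for $w\in H$, and the left side vanishes for $w=e$. So our system is equivalent to $3b(u)+B(u,u)=0$ together with $C_i(w)\Omega=0$ for all $0\le i<r$ and $w\in V$.

Decompose $Z(V,H)$ by total degree in the $y_l$ and $\dd y_l$. The part of degree zero is $Z(E,E\cap H)$. The parts of degree one and two consist of the two sums in \eqref{eq:calA}, with $\alpha_l\in A$ arbitrary. Indeed, these three spaces lie in $Z(V,H)$ and their dimensions add up to $(r^2-1)+2rs+s^2=d^2-1$.

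The excursion lies in $E$. For $w\in E$, the value $C_i(w)\Omega$ therefore depends only on the part of degree zero. By regularity, the equations in these directions say that this part vanishes. The remaining equations are $C_i(u_l)\Omega=-\int_q\phi_i\alpha_l=0$, and they say that $\alpha_l\in A_\bz$.
\end{proof}

\begin{proposition}\label{prop:regular}
For every $r\geq 1$, a generic $\bz\in\C^{r-1}$ is regular.
\end{proposition}
\begin{proof}
For $r=1$ we have $Z(E)=0$. Assume the claim for $r$, and take $d=r+1$, so that $s=1$. A generic $\bz$ is regular and admissible with $t(\bz)=0$. Hence $\mc R_\bz=0$ by Lemma~\ref{lem:dims}.

Consider on $Z(V,H)$ the equations of the polygon $(u,\tau e,q_1,\dots,q_r)$ at all vertices but the last. Divide those at $u$ with direction in $H$ by $\tau$, and then set $\tau=0$. By Lemma~\ref{lem:junction}, every solution of the resulting system lies in $\mc R_\bz=0$. By semicontinuity there is no nonzero solution for generic $\tau$.

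For $\tau\ne0,1$, this polygon has affinely independent vertices, its first vertex lies in $H$, and its second does not. An affine automorphism of $V$ preserving $H$ therefore carries it to an excursion with $r+1$ segments. So the open set of regular heights in $\C^r$ is nonempty.
\end{proof}

\subsection{Normal variations}

For a polygon $x$ inside $H$ and $\Omega\in Z(V,H)$, we have $D_i(e)\Omega=-\int_x\phi_i\beta$. Each vertex thus gives one equation in the normal direction. We show that these equations have maximal rank on $\mc R_\bz$. The skew-symmetric forms need separate attention.

\begin{lemma}\label{lem:skew}
Let $S$ be a linear space of skew-symmetric forms on $H$. For generic $a_1,\dots,a_{k+1}\in H$, the $k$ linear forms $B\mapsto B(a_i,a_{i+1})$ on $S$ have rank $\min(k,\dim S)$.
\end{lemma}
\begin{proof}
Let $\rho_k$ be this generic rank, with $\rho_0=0$. Suppose that $\rho_k=\rho_{k-1}$. Shifting indices, we see that in a longer generic sequence each linear form from the $k$-th on is a combination of the $k-1$ preceding ones. So the rank is constant from then on. On the other hand, the pairs $(a_1,a_2),(a_3,a_4),\dots$ can be chosen independently, so the rank eventually equals $\dim S$. Hence it increases strictly until it reaches $\dim S$.
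\end{proof}

\begin{proposition}\label{prop:normal}
Let $\bz$ be admissible, $s\ge2$ and $j\ge2$. Let $x=(0,u,x_2,\dots,x_j)$ with generic $x_2,\dots,x_j\in H$. Then
\[
\mc R_j:=\Bigl\{\Omega\in\mc R_\bz:\int_x\phi_i\beta=0\text{ for }1\le i\le j\Bigr\}
\]
has dimension $(\dim\mc R_\bz-j)_+$.
\end{proposition}
\begin{proof}
Put $x_0=0$ and $x_1=u$, and let $\kappa$ be the last of the $j$ linear forms. Appending a vertex $x_{j+1}=x_j+h$ leaves the first $j-1$ forms unchanged. It replaces $\kappa$ by $\kappa+\mu_h$ and adds a new form $\mu_h'$, where
\[
\mu_h\Omega=\tfrac12\beta_{x_j}(h)+\tfrac16B(h,h),\qquad
\mu_h'\Omega=\tfrac12\beta_{x_j}(h)+\tfrac13B(h,h).
\]

For the polygon $(0,u)$ we have $\kappa=\nu(u)/6$, which vanishes on $\mc R_\bz$. So $\mc R_2$ is defined by $\beta_u(h)=B(h,h)=0$. The forms $\dd(z\,y_2\,\dd y_2)$ and $\dd(z(y_1\,\dd y_2-y_2\,\dd y_1))$ lie in $\mc R_\bz$. They show that these two equations are independent when $y_2(h)\ne0$. This settles $j=2$.

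Assume the claim for some $j\ge2$. If $\mc R_j=0$, we specialize to $h=0$ and obtain $\mc R_{j+1}=0$. So let $\mc R_j\ne0$. Then the $j$ forms are independent on $\mc R_\bz$. Choose $\Omega_1\in\mc R_\bz$ on which the first $j-1$ of them vanish and $\kappa\Omega_1=1$.

Suppose there is $\Omega\in\mc R_j$ such that $\mu_h'\Omega$ is a nonzero polynomial in $h$. The determinant of the last two forms on $\Omega_1,\Omega$ is
\[
(1+\mu_h\Omega_1)\,\mu_h'\Omega-(\mu_h'\Omega_1)\,\mu_h\Omega .
\]
The polynomials $\mu_h\Omega$ and $\mu_h'\Omega$ have the same order of vanishing at $h=0$, and both $\mu_h\Omega_1$ and $\mu_h'\Omega_1$ vanish there. So the determinant has the same lowest term as $\mu_h'\Omega$. The $j+1$ forms are therefore independent for generic $h$, as required.

It remains to exclude that $\mu_h'$ vanishes on $\mc R_j$ for all $h$. In that case every $\Omega\in\mc R_j$ has skew-symmetric $B$ and $\beta_{x_j}=0$. By Lemma~\ref{lem:dims}(3) it has $b=0$, so the first $j-1$ equations read $B(x_{i-1},x_i)+B(x_i,x_{i+1})=0$. As $x_0=0$, we get $B(x_i,x_{i+1})=0$ for $i<j$. Since $\beta_{x_j}=0$, this also holds for $i=j$ and any $x_{j+1}$. We apply Lemma~\ref{lem:skew} to $\mc R_\bz^{\mathsf{sk}}$ and the generic vectors $x_2,\dots,x_{j+1}$. It gives
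\[
0<\dim\mc R_\bz-j=\dim\mc R_j\le\bigl(\dim\mc R_\bz^{\mathsf{sk}}-(j-1)\bigr)_+ .
\]
Thus $\mc R_\bz^{\mathsf{sk}}$ has codimension at most one in $\mc R_\bz$. However, $t:=t(\bz)\le r-1=d-s-1$ by Lemma~\ref{lem:heights}(2). By Lemma~\ref{lem:dims}, the codimension is at least
\[
d(s-1)+t-st-\binom s2=(s-1)\Bigl(d-t-\frac s2\Bigr)\ge(s-1)\Bigl(1+\frac s2\Bigr)\ge2 .
\]
This is a contradiction.
\end{proof}

\section{Third signature varieties}\label{sec:main}

Both main results follow from one interpolation theorem.

\begin{theorem}\label{thm:rank}
Let $d\ge2$ and $\ell\ge1$. For a generic polygon $p$ with $\ell$ segments in $V$ and a generic $w_0\in V$,
\[
\dim\Xi^+(p,w_0)=\bigl(\lambda_d-d(\ell+1)\bigr)_+ .
\]
\end{theorem}

\subsection{Induction on the dimension}

In the next proposition, $t$ of the equations at the vertex $u$ are imposed on $Z(H)$, and the others on $Z(V,H)$. The freedom to choose $t$ compensates for the remainder of $\lambda_{d-1}$ modulo $d-1$.

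\begin{proposition}\label{prop:step}
Assume Theorem~\ref{thm:rank} in dimension $n=d-1\ge2$. Let $\ell=r+j$ and $\theta=jn+t$ with integers
\begin{equation}\label{eq:constraints}
j\ge2,\qquad 0\le t<r\le n-1 .
\end{equation}
Then for generic $p$ with $\ell$ segments in $V$ and generic $w_0$,
\[
\dim\Xi^+(p,w_0)\le(\lambda_n-\theta)_++\bigl(\theta+d^2-d(\ell+1)\bigr)_+ .
\]
\end{proposition}
\begin{proof}
By semicontinuity it suffices to find one pair $(p,w_0)$ with this property. Note that $s=d-r\ge2$. Let $x=(0,u,x_2,\dots,x_j)$ be a polygon in $H$, and let $D_i$ denote its linear forms \eqref{eq:D}. We take $w_0\in H$ and
\[
p=(q_r,\dots,q_1,\tau e,u,x_2,\dots,x_j).
\]

\emph{The limit system.} For $\tau\ne0$ we write $\Omega=\tau\Omega'+\Omega''$ with $\Omega'\in Z(H)$ and $\Omega''\in Z(V,H)$. The marked equation and the equations at $x_2,\dots,x_j$ with direction in $H$ do not involve $\Omega''$. We divide them by $\tau$. By Lemma~\ref{lem:junction}(1), we can do the same with the equations at $u$ with direction in $H$. The resulting system is polynomial in $\tau$. If $\bz$ is regular, then by Lemma~\ref{lem:junction} it becomes at $\tau=0$
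\begin{align}
&\Omega'\in\Xi^+\bigl((u,x_2,\dots,x_j),w_0\bigr)\subseteq Z(H),\label{eq:a}\\
&6\,D_1(w)\Omega'=\nu(w)\Omega''\quad\text{for all }w\in H,\label{eq:b}\\
&\Omega''\in\mc A_\bz\quad\text{and}\quad D_i(e)\Omega''=0\ \text{ for }1\le i\le j.\label{eq:c}
\end{align}
Let $\Sigma_\bz$ be the solution space of \eqref{eq:a}--\eqref{eq:c}. For regular $\bz$ and generic $\tau$ we obtain $\dim\Xi^+(p,w_0)\le\dim\Sigma_\bz$.

By Lemma~\ref{lem:dims}(1), the spaces $\mc A_\bz$ form a vector bundle over the admissible heights. So $\dim\Sigma_\bz$ is minimal for generic admissible $\bz$, and such $\bz$ are regular by Proposition~\ref{prop:regular}. It is therefore enough to bound $\dim\Sigma_\bz$ for one admissible $\bz$, which need not be regular. By Lemma~\ref{lem:heights} we can choose it with $t(\bz)=t$. We then take $x_2,\dots,x_j,w_0$ generic in $H$, and consider the projection $\Sigma_\bz\to Z(H)$.

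\emph{The kernel.} If $\Omega'=0$, then \eqref{eq:b} and \eqref{eq:c} say that $\Omega''\in\mc R_j$. By Lemma~\ref{lem:dims} and Proposition~\ref{prop:normal}, the kernel has dimension
\[
\bigl(d(d-r-1)+t-j\bigr)_+=\bigl(\theta+d^2-d(\ell+1)\bigr)_+ .
\]

\emph{The image.} Every $\Omega'$ in the image satisfies \eqref{eq:a} and $D_1(w)\Omega'=0$ for $w\in U_\bz$. We first count such forms for a generic polygon $(x_0,\dots,x_j)$ in $H$ and a generic subspace $U\subseteq H$ of dimension $t$. By assumption, $\Xi^+((x_1,\dots,x_j),w_0)$ has dimension $c=(\lambda_n-jn)_+$. The map $\Omega'\mapsto D_1(\cdot)\Omega'$ from this space to $H^*$ has kernel $\Xi^+((x_0,\dots,x_j),w_0)$, which has dimension $(c-n)_+$. So this map has rank $\min(c,n)$, and its composition with $H^*\to U^*$ has rank $\min(c,t)$. The kernel of the composition has dimension $(c-t)_+=(\lambda_n-\theta)_+$.

The affine group of $H$ acts transitively on the triples $(x_0,x_1,U)$ with $x_1-x_0\notin U$. By Lemma~\ref{lem:dims}(2), the triple $(0,u,U_\bz)$ is one of them. Hence the same count applies to our configuration, and the image has dimension at most $(\lambda_n-\theta)_+$.
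\end{proof}

\begin{example}
Let $d=5$ and $\ell=10$, so that $d(\ell+1)=\lambda_5=55$. We have $\lambda_4=30=7\cdot4+2$, and we take $j=7$, $r=3$ and $t=2$. The excursion has heights $0,1,-1,1$. On the $26$-dimensional space $Z(H)$, condition \eqref{eq:a} imposes $24$ equations and $U_\bz$ imposes two more. The space $\mc R_\bz$ has dimension $7$, and the seven normal equations cut it down to zero.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The case $d=2$ is Example~\ref{ex:plane}. Let $n=d-1\ge2$, assume the theorem in dimension $n$, and put $m=\ell+1$. Division with remainder gives
\[
\lambda_n=j_0n+\epsilon_n,\qquad\lambda_d=m_0d+\epsilon_d .
\]
Deleting the first vertex of a polygon with $\ell\geq2$ removes $d$ of the $d\ell$ equations of $\Xi^+$ and leaves the others unchanged. So independence of the equations passes to shorter polygons, and the vanishing of $\Xi^+$ passes to longer ones. It therefore suffices to treat $m=m_0$ and, if $\epsilon_d>0$, also $m=m_0+1$.

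Since $d^2=\lambda_d-\lambda_n$, the bound of Proposition~\ref{prop:step} agrees with the lower bound \eqref{eq:lower} whenever
\begin{equation}\label{eq:between}
\theta-\lambda_n\ \text{ lies in the closed interval with endpoints }0\text{ and }dm-\lambda_d .
\end{equation}
We need $j,r,t$ with $j+r=m-1$ that satisfy \eqref{eq:constraints} and \eqref{eq:between}. Note that $j_0\ge2$, and put $r_0=m_0-1-j_0$. From $\lambda_n/n=(n+1)(2n+1)/6$ and $\lambda_d/d-\lambda_n/n=(4n+5)/6$ we get the following values. Here $a\ge1$ in the first two columns, and $a\geq0$ in the others.
\[
\begin{array}{c|cccccc}
n&6a&6a+1&6a+2&6a+3&6a+4&6a+5\\\hline
\epsilon_n&a&0&3a+1&4a+2&3a+2&0\\
\epsilon_d&0&3a+1&4a+2&3a+2&0&a+1\\
r_0&4a&4a&4a+1&4a+2&4a+3&4a+3
\end{array}
\]

\emph{The case $m=m_0$.} Take $j=j_0$, $r=r_0$ and $t=(\epsilon_n-\epsilon_d)_+$. In the six columns $t$ equals $a,0,0,a,3a+2,0$, so \eqref{eq:constraints} holds. We have $\theta-\lambda_n=-\min(\epsilon_n,\epsilon_d)$ and $dm-\lambda_d=-\epsilon_d$, which gives \eqref{eq:between}.

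\emph{The case $m=m_0+1$ with $\epsilon_d>0$.} Now $dm-\lambda_d=d-\epsilon_d$. If $n\equiv1,2,5\pmod 6$ and $n\ne2$, take $j=j_0$, $r=r_0+1$ and $t=\epsilon_n$. Then $\theta=\lambda_n$, and the table gives \eqref{eq:constraints}. If $n=2$ or $n=6a+3$, take $j=j_0+1$, $r=r_0$ and $t=0$. Again \eqref{eq:constraints} holds, and $\theta-\lambda_n=n-\epsilon_n$. For $n=2$ this number is $1=d-\epsilon_d$. For $n=6a+3$ it is $2a+1\le3a+2=d-\epsilon_d$. So \eqref{eq:between} holds in all cases.
\end{proof}

\subsection{Dimension and identifiability}

\begin{theorem}\label{thm:dim}
For all $d\ge2$ and $m\ge1$ we have $\dim\mc L_{d,3,m}=\min(dm,\lambda_d)-1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:tangent}, we must show that
\begin{equation}\label{eq:Xi}
\dim\Xi(p)=(\lambda_d-dm)_+
\end{equation}
for generic $p$ with $m$ segments. Counting equations gives the lower bound, and the case $m=1$ is clear. Let $\ell=m-1\ge1$. Take a generic polygon $\bar p=(p_0,\dots,p_\ell)$ and a generic $w_0$, and append the vertex $p_\ell+\varepsilon w_0$. Choose a basis of directions containing $v_\ell$. By \eqref{eq:D}, the equation at $p_\ell$ in direction $v_\ell$ reads $\frac\varepsilon2\,\Omega_{p_\ell+\varepsilon w_0/3}(w_0,v_\ell)=0$. Divide it by $\varepsilon$, and then set $\varepsilon=0$ in all equations. The result is the system defining $\Xi^+(\bar p,w_0)$. Now \eqref{eq:Xi} follows from Theorem~\ref{thm:rank} and semicontinuity.
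\end{proof}

\begin{corollary}\label{cor:fill}
Let $M=\lceil(d+1)(2d+1)/6\rceil$. Then $\mc L_{d,3,m}=\mc U_{d,3}$ if and only if $m\ge M$. Every piecewise smooth path in $\R^d$ shares its first three signatures with a real polygon with at most $2M$ segments.
\end{corollary}
\begin{proof}
The first claim holds because $\mc U_{d,3}$ is irreducible of dimension $\lambda_d-1$. The second follows by a standard argument. The triples $(\sigma^{(1)},\sigma^{(2)},\sigma^{(3)})$ of real paths form a Lie group of dimension $\lambda_d$, in which concatenation of paths gives the product and reversal gives the inverse \cite[Chapter 7]{FV}. Real polygons are Zariski dense, so the signature map on real polygons with $M$ segments has rank $\lambda_d$ at some point. Its image contains a nonempty Euclidean open set $O$. Polygons with $2M$ segments then realize the neighbourhood $OO^{-1}$ of the identity. By rescaling paths, they realize the whole group.
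\end{proof}

We finally show that the tangent space to $Y_m$ determines the last segment of the polygon. The equations at the last vertex give its direction, and the marked equation gives its length.

\begin{theorem}\label{thm:ident}
If $d(m+1)\le\lambda_d$, then $\mc L_{d,3,m}$ is rationally identifiable. Moreover, a generic real polygon with $m$ segments is determined up to translation, among all real polygons with $m$ segments, by its third signature.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, both claims follow once the generic fiber of $J_m$ is a single point. We use induction on $m$. Since $J_m(p)$ determines the endpoint $p_m$, the case $m=1$ is clear.

Let $m\geq2$, let $p$ be generic, and suppose that $J_m(p')=J_m(p)$. We have $\dim Y_m=dm$, so the critical locus of $J_m$ is mapped into a proper subvariety of $Y_m$. Hence $J_m(p)$ is a smooth point of $Y_m$, and the differentials at $p$ and $p'$ both map onto its tangent space. Write $x=p_m=p_m'$, and let $v$ and $v'$ be the last steps of $p$ and $p'$.

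Every $\Omega\in\Xi(p)$ has a primitive $\alpha\in\mc F$ that satisfies \eqref{eq:conormal} for $p$, since we may add constant forms. By Proposition~\ref{prop:tangent}, the same $\alpha$ satisfies \eqref{eq:conormal} for $p'$. Comparing the two expressions for $\alpha_x$, we obtain
\begin{equation}\label{eq:compare}
\Omega_{x-v/3}(v,w)=\Omega_{x-v'/3}(v',w)\qquad\text{for all }\Omega\in\Xi(p),\ w\in V .
\end{equation}
Choose a generic $w_0$. By \eqref{eq:Xi}, Theorem~\ref{thm:rank} and the hypothesis on $m$, the subspace $\Xi^+(p,w_0)$ has codimension $d$ in $\Xi(p)$. It is the kernel of the map
\[
\Xi(p)\to(V/\C v)^*\oplus\C,\qquad\Omega\mapsto\bigl(\Omega_{x-v/3}(v,\cdot),\ \Omega_x(v,w_0)\bigr),
\]
which is therefore surjective.

Putting $w=v'$ in \eqref{eq:compare}, we see that every linear form vanishing on $v$ vanishes on $v'$. So $v'=\rho v$ for some $\rho\in\C$. The left side of \eqref{eq:compare} is not identically zero, so $\rho\ne0$. Now choose $\Omega$ with image $(0,1)$. As $\Omega$ has affine coefficients, $\Omega_{x-\rho v/3}(v,w_0)=1-\rho$. Then \eqref{eq:compare} with $w=w_0$ reads $0=\rho(1-\rho)$. Hence $\rho=1$, and $p$ and $p'$ have the same last segment.

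After deleting this segment, the two polygons have the same image under $J_{m-1}$. The first of them is generic, so they agree by induction.
\end{proof}

\section{Outlook and future work}\label{sec:outlook}

For polygons in order three, the conjecture of \cite{AFS} now comes down to the following question.

\begin{question}
Let $d\ge3$ be divisible by $2$ or $3$, and let $m=\lfloor\lambda_d/d\rfloor$. Is $\mc L_{d,3,m}$ rationally identifiable?
\end{question}

By Theorem~\ref{thm:dim} the generic fiber is finite. However, $\Xi(p)$ has dimension less than $d$, so the surjectivity used in the proof of Theorem~\ref{thm:ident} fails. For $d=2$ the answer is positive by \cite{PSS}.

We have not proved the conjecture for $k\ge4$ or for polynomial paths. In order three, passing from $d-1$ to $d$ takes about $2d/3$ new segments, so their steps can be chosen linearly independent. For $k\geq4$ and large $d$ this is no longer possible, and Proposition~\ref{prop:regular} would need a replacement. For polynomial paths we know of no analogue of the local equations \eqref{eq:D}.

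\begin{question}
Is there a degeneration of polynomial paths that plays the role of Proposition~\ref{prop:step}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH95}
J.~Alexander and A.~Hirschowitz.
Polynomial interpolation in several variables.
\emph{J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem{AH00}
J.~Alexander and A.~Hirschowitz.
An asymptotic vanishing theorem for generic unions of multiple points.
\emph{Invent. Math.} 140 (2000), 303--325.

\bibitem{AFS}
C.~Am\'endola, P.~Friz and B.~Sturmfels.
Varieties of signature tensors.
\emph{Forum Math. Sigma} 7 (2019), e10.

\bibitem{ALS}
C.~Am\'endola, F.~Lotter and L.~Schmitz.
Signature varieties of splines.
arXiv:2602.13011, 2026.

\bibitem{BO}
M.~C.~Brambilla and G.~Ottaviani.
On the Alexander--Hirschowitz theorem.
\emph{J. Pure Appl. Algebra} 212 (2008), 1229--1251.

\bibitem{Chen}
K.-T.~Chen.
Iterated integrals and exponential homomorphisms.
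\emph{Proc. London Math. Soc.} (3) 4 (1954), 502--512.

\bibitem{CO}
L.~Chiantini and G.~Ottaviani.
On generic identifiability of 3-tensors of small rank.
\emph{SIAM J. Matrix Anal. Appl.} 33 (2012), 1018--1037.

\bibitem{CGM}
L.~Colmenarejo, F.~Galuppi and M.~Micha{\l}ek.
Toric geometry of path signature varieties.
\emph{Adv. in Appl. Math.} 121 (2020), 102102.

\bibitem{FV}
P.~Friz and N.~Victoir.
\emph{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem{LP}
F.~Lotter and R.~Prei{\ss}.
Piecewise symmetric tensors.
arXiv:2607.04712, 2026.

\bibitem{MM}
A.~Massarenti and M.~Mella.
Bronowski's conjecture and the identifiability of projective varieties.
\emph{Duke Math. J.} 173 (2024).

\bibitem{PSS}
M.~Pfeffer, A.~Seigal and B.~Sturmfels.
Learning paths from signature tensors.
\emph{SIAM J. Matrix Anal. Appl.} 40 (2019), 394--416.

\bibitem{Schmitz}
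L.~Schmitz.
An efficient algorithm for path recovery from signature tensors.
arXiv:2512.14218, 2025.

\end{thebibliography}

\end{document}
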